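# Lattice cohomology by orthogonal projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi attached a graded $\mathbb Z[U]$-module to every negative definite plumbing graph. His main theorem says that its reduced part is finitely generated and that it depends only on the plumbed 3-manifold. We give a short proof based on orthogonal projections. The key step is to replace his cubical complexes by unions of unit cubes centred at lattice points. Blowing down then becomes the projection onto a hyperplane.

This gives an invariant of every negative definite plumbed 3-manifold, equal to Némethi's for rational homology spheres. In general some change is necessary: we show that the original invariance statement can fail for graphs with cycles or positive genera.

## 1. Definitions and results

### 1.1 The lattice

Let $\Gamma$ be a connected negative definite plumbing graph, with vertices $1,\dots,s$ of genera $g_j$. Cycles and multiple edges are allowed, but loops are not. Let $M$ be the oriented plumbed 3-manifold. It is a rational homology sphere exactly when $\Gamma$ is a tree and all $g_j=0$.

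The lattice $L=\mathbb Z^s$ has basis $E_1,\dots,E_s$. The product $(E_j,E_j)$ is the Euler number of $j$, and for $i\ne j$ the product $(E_i,E_j)$ is the number of edges joining $i$ and $j$. Fix a *characteristic* vector $k\in L\otimes\mathbb Q$. This means that
$$\chi(x)=-\tfrac12(x,x+k)$$
is integer valued on $L$. Put $V_n=\{l\in L:\chi(l)\le n\}$ for $n\in\mathbb Z$. These sets are finite.

A *cube* is a closed cell of the standard cubical decomposition of $\mathbb R^s$. Its faces of dimensions 0 and 1 are its *corners* and *segments*. Its *directions* are the indices $j$ for which it has a segment parallel to $E_j$.

### 1.2 Némethi's module

Let $\mu_g(d)$ be the maximum of $h^1$ over all line bundles of Euler characteristic $d\ge0$ on compact Riemann surfaces of genus $g$. Set
$$W_g(a,b)=\max(a,b)+\mu_g(|a-b|).$$
We need two properties.

* **(W1)** $W_g$ is nondecreasing in each variable. Indeed, twisting by a point lowers $h^1$ by 0 or 1, so $\mu_g(d)-1\le\mu_g(d+1)\le\mu_g(d)$.
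* **(W2)** $W_g(a,b)=\max(a,b)$ if $|a-b|\ge g$. Indeed, $h^1$ vanishes in degree at least $2g-1$.

A corner $l$ has weight $\chi(l)$. A segment $[l,l+E_j]$ has weight $W_{g_j}(\chi(l),\chi(l+E_j))$. The weight $w(\sigma)$ of a cube is the largest weight of its corners and segments. Let $S_n$ be the union of the cubes of weight at most $n$. The *lattice cohomology* is
$$\mathbb H^q(\Gamma,k)=\bigoplus_n H^q(S_n;\mathbb Z).$$
The $n$-th summand has degree $2n$, and $U$ acts by restriction from $S_n$ to $S_{n-1}$.

This is the same as the graded cochain definition in [N, §3.1]. There a cochain of degree $2n$ has the form
$$\sigma\mapsto a(\sigma)\,U^{w(\sigma)-n}\in\mathbb Z[U,U^{-1}]/U\mathbb Z[U],$$
so it is just an integral cellular cochain $a$ on $S_n$. The coboundary $(\delta\phi)(\sigma)=\sum_\tau\pm U^{w(\sigma)-w(\tau)}\phi(\tau)$, summed over the facets of $\sigma$, becomes the cellular coboundary of $a$. Multiplication by $U$ becomes restriction.

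### 1.3 The thickened module

Let $Q=[-\tfrac12,\tfrac12]^s$, and define
$$X_n=\bigcup_{l\in V_n}(l+Q),\qquad \mathbb X^q(\Gamma,k)=\bigoplus_nH^q(X_n;\mathbb Z),$$
with the same grading and $U$-action. Clearly $S_n\subset X_n$.

Take as base point a lattice point where $\chi$ attains its minimum $m$ on $L$. This splits each of $\mathbb H^*$ and $\mathbb X^*$ into the tower $\bigoplus_{n\ge m}\mathbb Z$ and a *reduced part*, the sum of the reduced cohomology groups.

Replacing $k$ by $k+2l$ with $l\in L$ only translates the spaces and shifts $n$, because $\chi_{k+2l}(x-l)=\chi_k(x)-\chi_k(l)$. After lowering degrees by $2m$, both modules therefore depend only on the class $[k]=k+2L$. These finitely many classes index the torsion spin$^c$ structures on $M$. We say that a module is an *invariant of $M$* if the resulting family of normalized modules does not depend on $\Gamma$.

### 1.4 Results

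Némethi's theorem asserts, for every $\Gamma$, that the reduced part of $\mathbb H^*$ is finitely generated, that $S_n$ is contractible for large $n$, and that $\mathbb H^*$ is an invariant of $M$ [N, 3.2.4, 3.2.5, 3.4.2]. We prove the following.

**Theorem 1.**

**(a)** *For every $\Gamma$ and $k$, the spaces $S_n$ and $X_n$ are contractible for large $n$. The reduced parts of $\mathbb H^*$ and $\mathbb X^*$ are finitely generated over $\mathbb Z$.*

**(b)** *For every $\Gamma$, the module $\mathbb X^*$ is an invariant of $M$.*

**(c)** *If $M$ is a rational homology sphere, every inclusion $S_n\subset X_n$ is a homotopy equivalence. Hence $\mathbb H^*\cong\mathbb X^*$ is an invariant of $M$.*

The only assertion of Némethi's theorem missing here is the invariance of the unmodified $\mathbb H^*$ when $b_1(M)>0$. **That assertion is false in general.** We prove a valid version and give counterexamples.

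**Theorem 2.**

**(a)** *For every $\Gamma$, the module $\mathbb H^0$ is an invariant of $M$. All of $\mathbb H^*$ is an invariant if $\Gamma$ is a tree with at most one vertex of positive genus.*

**(b)** *Neither hypothesis can be dropped. A single blow-up changes $\mathbb H^2$ for a triangle of genus 0 vertices. It changes $\mathbb H^1$ for a tree consisting of two genus 1 vertices.*

### 1.5 Previous proofs, and what is new

Némethi [N] proves finiteness by constructing two infinite computation sequences and retracting through the associated boxes, one layer at a time. For invariance he projects the complex of the blown-up graph to $S_n$ and lifts cubes. The blow-up of an edge is left to the reader.

For forests with all genera zero, Ozsváth, Stipsicz and Szabó [OSS, Appendix] prove invariance by chain-level contractions, treating the types of blow-up separately. Némethi's later method combines a case analysis for lifting cubes with a quasifibration argument; see [AN, §4.3] for its analytic version and [NC, §6] for a comparison. Niemi-Colvin [NC] uses homotopy colimits and also treats knots and naturality. Zemke [Z] proves the much deeper identification with Heegaard Floer homology.

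Our proof of Theorem 1 is §§2–4. It uses no computation sequences, lifting of cubes, chain homotopies or fibration theorems. One affine projection handles both kinds of blow-up, all graphs and all $n$. The tree hypothesis enters only once, through the existence of a leaf. Section 5 proves Theorem 2 and is not needed for Theorem 1.

To my knowledge, this proof, Theorem 1(b) and the counterexamples are new. Three ingredients are borrowed:

* Identity (2) below is Némethi's.
* Treating lattice points either as corners or as centres of cubes is standard in digital topology [B+].
* Iterated projection is the relaxation method of Agmon and Motzkin–Schoenberg [A, MS].

As in [N, 3.4.1], we use Neumann's theorem [Neu]: *two connected negative definite plumbing graphs of the same oriented 3-manifold are related by blow-ups of vertices and edges and their inverses.*

## 2. Finiteness: proof of Theorem 1(a)

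Give $\mathbb R^s$ the Euclidean inner product $\langle x,y\rangle=-(x,y)$, and put $o=-k/2$. Then $\partial_j\chi(x)=\langle x-o,E_j\rangle$. Let
$$C=\max_j\Big(g_j+\sum_i|(E_i,E_j)|\Big),$$
and let $P_j$ be the nearest-point projection onto the slab $\{|\partial_j\chi|\le C\}$. It moves points parallel to $E_j$. Every point that it moves gets strictly closer to $o$.

**Step 1. Moving $x$ straight to $P_jx$ never leaves $S_n$ or $X_n$.**

By symmetry, suppose that $\partial_j\chi\ge C$ along the path, so that the motion is in direction $-E_j$. Let $[l,l+E_j]$ be a segment whose midpoint $y$ differs from some point of the path by at most 1 in each coordinate. As $\chi$ is quadratic,
$$\chi(l+E_j)-\chi(l)=\partial_j\chi(y)\ge g_j\ge 0.\tag{1}$$

The path can leave $l+E_j+Q$ only by entering $l+Q$. So (1) proves the claim for $X_n$.

For $S_n$, suppose the path meets the relative interior of a cube $\sigma$ having direction $j$. It runs from the upper facet $\sigma^+$ towards the lower facet $\sigma^-=\sigma^+-E_j$. By (1) and (W1), $w(\sigma^-)\le w(\sigma^+)$. By (1) and (W2), each segment of $\sigma$ in direction $j$ has the weight of its upper end. Thus
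$$w(\sigma^+)=w(\sigma)\ge w(\sigma^-),$$
and the weight never increases along the path.

**Step 2. Iterate.**

The slabs intersect in a compact parallelepiped. Choose an open ball $B$ centred at $o$ that contains it. Let $Y$ be $S_n$ or $X_n$, with $n$ so large that $B\subset Y$. By Step 1, the map $P=P_s\circ\dots\circ P_1:Y\to Y$ is homotopic to the identity.

The map $P$ sends $B$ into itself and brings every point of $Y\setminus B$ strictly closer to $o$. Since $Y\setminus B$ is compact, the distance drops there by at least some $\varepsilon>0$. So a power of $P$ maps $Y$ into the convex subset $B$, and $Y$ is contractible.

Each $S_n$ and $X_n$ is a finite complex, and they are empty for $n<m$. Finite generation follows. ∎

## 3. Blowing up: proof of Theorem 1(b)

Let $\Gamma'$ be a blow-up of $\Gamma$. It has a new vertex of genus 0 and Euler number $-1$. This vertex is either attached to a vertex $i$ or inserted into an edge $ij$, and the Euler numbers of its neighbours drop by one. Put $\lambda(x)=x_i$ in the first case and $\lambda(x)=x_i+x_j$ in the second. In both cases
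$$|\lambda|\le1\quad\text{on }Q.$$

We mark the objects of $\Gamma'$ by primes, and write $t$ for the new coordinate. The intersection form of $L'=L\times\mathbb Z$ is
$$(x,t)^2=(x,x)-(t-\lambda(x))^2.$$
Its characteristic vectors are therefore the $(k,\lambda(k)+r)$ with $k$ characteristic and $r$ odd. So $k\mapsto k'=(k,\lambda(k)+1)$ induces a bijection of classes, and
$$\chi'(x,t)=\chi(x)+T(t-\lambda(x)),\qquad T(a)=\tfrac12a(a+1).\tag{2}$$

On the integers, $T$ is convex and nonnegative, and it vanishes at $-1$ and $0$. Hence $m'=m$, and $V'_n$ has no points over $l\notin V_n$. Over $l\in V_n$ it is an interval of integers containing $\lambda(l)-1$ and $\lambda(l)$. Consequently
$$X_n'=\bigcup_{l\in V_n}(l+Q)\times I_l,$$
where $I_l$ is a real interval containing $[\lambda(l)-\tfrac32,\ \lambda(l)+\tfrac12]$.

If $x\in l+Q$, then $|\lambda(x)-\lambda(l)|\le1$, so $\lambda(x)-\tfrac12\in I_l$. Thus the orthogonal projection
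$$(x,t)\longmapsto\big(x,\ \lambda(x)-\tfrac12\big)$$
maps each convex box $(l+Q)\times I_l$ into itself. The straight-line homotopy is therefore a deformation retraction of $X'_n$ onto the graph of $\lambda-\frac12$ over $X_n$.

This graph is a copy of $X_n$. The maps do not depend on $n$, so they induce an isomorphism of graded $\mathbb Z[U]$-modules $\mathbb X^*(\Gamma',k')\cong\mathbb X^*(\Gamma,k)$. Neumann's theorem completes the proof. ∎

## 4. Trees: proof of Theorem 1(c)

Now $\Gamma$ is a tree and all $g_j=0$. By (W2), $S_n$ is the union of the cubes whose corners all lie in $V_n$.

**Claim.** *If a cube $\sigma$ has a corner in $V_n$, then $X_n\cap\sigma$ and $S_n\cap\sigma$ are both contractible. Otherwise both are empty.*

The set $X_n\cap\sigma$ is the union of the convex sets $(l+Q)\cap\sigma$, over the corners $l\in V_n$ of $\sigma$. Each of them contains the centre of $\sigma$. This proves the claim for $X_n$.

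For $S_n$ we use induction on $\dim\sigma$, the case of a point being trivial. The directions of $\sigma$ span a forest in $\Gamma$, so one of them, say $j$, is adjacent to at most one other. On the segments of $\sigma$ in direction $j$, the increment
$$\chi(l+E_j)-\chi(l)=\chi(E_j)-(l,E_j)$$
then takes at most two values, and these are consecutive integers. So the increments are all $\ge0$ or all $\le0$.

Hence projecting $\sigma$ along $E_j$ onto a suitable facet $\tau$ does not increase $\chi$ at any corner. The straight-line homotopy retracts $S_n\cap\sigma$ onto $S_n\cap\tau$. This proves the claim.

Thus $S_n\cap K\subset X_n\cap K$ is a homotopy equivalence when $K$ is a cube. It follows for every finite union of cubes $K$, by induction on the number of cells. Indeed, write $K=K_0\cup\sigma$ with $\sigma$ maximal and $K_0\cap\sigma=\partial\sigma$, and apply the gluing lemma [Br, §7.5]. That lemma says that a map between unions of two subcomplexes is a homotopy equivalence if it is one on both pieces and on their intersection. It applies because all our spaces are subcomplexes of the half-integer grid. (For cohomology, Mayer–Vietoris and the five lemma suffice.)

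Now take $K\supset X_n$. The inclusions $S_n\subset X_n$ are compatible as $n$ varies, so the induced isomorphism commutes with $U$. ∎

This completes the proof of Theorem 1.

## 5. The unmodified module when $b_1>0$

We keep the notation of §3 and follow Némethi's projection $p(x,t)=x$. Say that a cube $\sigma\subset\mathbb R^s$ *lifts* if $\sigma\times\{t\}\subset S'_n$ for some integer $t$. The image $A_n=p(S'_n)$ is the union of the cubes that lift. By (2) and (W1), $A_n\subset S_n$.

**Lemma 3.** *The map $p$ induces an isomorphism $H^*(A_n)\cong H^*(S'_n)$. A cube $\sigma\subset S_n$ lifts in each of the following cases:*

1. *$\lambda$ takes at most two values on its corners, as always happens if $\dim\sigma\le1$;*
2. *its directions span a forest with at most one vertex of positive genus.*

*Proof.* Suppose that $\lambda$ takes values in $\{c,c+1\}$ on the corners of $\sigma$. By (2) and (W1), the weight of $\sigma\times\{t\}$ is nonincreasing for integers $t\le c$ and nondecreasing for $t\ge c$. At $t=c$ it equals $w(\sigma)$. This proves case 1.

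It also shows that $\{t\in\mathbb Z:\sigma\times\{t\}\subset S'_n\}$ is an interval when $\sigma$ is a corner or a segment. Taking intersections gives the same for every cube. The new vertex has genus 0, so $\sigma\times[t,t+1]$ lies in $S'_n$ whenever both its ends do. Thus every fibre of $p:S_n'\to A_n$ is a point or a closed interval. By the Vietoris–Begle theorem [Sp, §6.9], a continuous surjection of compact polyhedra with such fibres induces an isomorphism in cohomology.

In case 2 we may assume that an edge $ij$ is blown up and that $i,j$ are both directions of $\sigma$, since otherwise case 1 applies. Delete this edge from the forest. After exchanging $i$ and $j$ if necessary, the component $J$ containing $j$ has only vertices of genus 0.

Write the corners of $\sigma$ as $l+y+z$. Here $y$ and $z$ are $0$–$1$ vectors, with $z$ supported on $J$ and $y$ on the remaining directions. For suitable integer-valued functions $\alpha,\beta$ we have
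$$\chi(l+y+z)=\alpha(y)+\beta(z)-y_iz_j .$$
By (2),
$$\chi'(l+y+z,t)=\begin{cases}\alpha(y)+\beta(z)&\text{if }t=\lambda(l),\\ \alpha(y)+\beta(z)+1-y_i-z_j&\text{if }t=\lambda(l)+1.\end{cases}$$
Choose a maximizer $z^*$ of $\beta$, with $z_j^*=0$ if possible, and take $t=\lambda(l)+z^*_j$. If $z_j^*=1$, then $\beta(z)+1-z_j\le\beta(z^*)$ for all $z$. So in either case
$$\chi'(l+y+z,t)\le\chi(l+y+z^*).$$
The corners of $\sigma\times\{t\}$ therefore have weight at most $n$. So do its segments, by (W2) for directions in $J$ and by (W1) for the others. ∎

**Proof of Theorem 2(a).** By case 1, $A_n$ contains the 1-skeleton of $S_n$, so $p^*:H^0(S_n)\to H^0(S'_n)$ is an isomorphism. For a tree with at most one vertex of positive genus, case 2 gives $A_n=S_n$, so $p^*$ is an isomorphism in all degrees. These maps commute with $U$. Blow-ups and blow-downs preserve this class of trees, so Neumann's theorem finishes the proof. ∎

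**Proof of Theorem 2(b).** In both examples below, Lemma 3 shows that every cube of $S_n$ of dimension less than $s$ lifts, for all $k$ and $n$. So $A_n$ is obtained from $S_n\subset\mathbb R^s$ by deleting some number $r$ of open $s$-cubes. Since $H_s(S_n)=0$, the exact sequence of the pair gives
$$b_{s-1}(S'_n)=b_{s-1}(A_n)=b_{s-1}(S_n)+r.$$
It suffices to find one cube that does not lift. The total rank of $\mathbb H^{s-1}$ over all classes $[k]$, which is finite by Theorem 1(a), then strictly increases.

Note that the integers $\chi(E_j)$ can be prescribed freely by the choice of $k$. In both examples we blow up the edge $12$.

*A cycle.* Let $\Gamma$ be any negative definite triangle with all $g_j=0$. One can take the Euler numbers $-2,-2,-3$ of [N, 4.2.3]. One can also take $-1,-2,-6$, for which there is a single class $[k]$.

Choose $\chi(E_j)=1$ for all $j$; this is the canonical vector. Then $\chi$ is 0 at $0$ and at $E_1+E_2+E_3$, and it is 1 at the other six corners of $[0,1]^3$. So this cube lies in $S_1$. For a lift at height $t$, identity (2) requires $t\in\{-1,0\}$ at the corner $E_3$, and $t\in\{1,2\}$ at the corner $E_1+E_2$. So there is no lift.

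*Two tori.* Let $\Gamma$ consist of two genus 1 vertices joined by one edge, with Euler numbers $-1,-2$. Again there is a single class $[k]$. Here $W_1(a,a)=a+1$, and $W_1(a,b)=\max(a,b)$ for $a\neq b$.

Choose $\chi(E_1)=1$ and $\chi(E_2)=0$, so that $\chi(0)=\chi(E_1+E_2)=0$. All four sides of $[0,1]^2$ have weight 1, so this square lies in $S_1$. For a lift, the corner $E_1$ forces $t\in\{0,1\}$. Taking $t=0$ raises the value at $E_1+E_2$ to 1, and taking $t=1$ raises the value at $0$ to 1. Either way, a side ending at $E_1$ acquires weight $W_1(1,1)=2$. So there is no lift. ∎

**Remark.** The module $\mathbb X^*$ ignores the genera, and it can differ from $\mathbb H^*$ when $b_1(M)>0$, even for $q=0$. Némethi's bounds for the geometric genus [N, §6] involve only the $q=0$ part of his theory, and $\mathbb H^0$ remains an invariant by Theorem 2(a). We do not classify the manifolds outside Theorem 2(a) for which all of $\mathbb H^*$ happens to be invariant.
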